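\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\we}{\mathbf w}
\newcommand{\ve}{\mathbf v}
\newcommand{\ue}{\mathbf u}
\newcommand{\fe}{\mathbf f}
\newcommand{\gv}{\mathbf g}
\newcommand{\he}{\mathbf h}
\newcommand{\ke}{\mathbf k}
\newcommand{\se}{\mathbf s}
\newcommand{\av}{\mathbf a}
\newcommand{\ee}{\mathbf e_1}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Plane stationary Navier--Stokes jets of arbitrary strength\\ with prescribed velocity at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
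We consider the stationary Navier--Stokes equations in the plane, with a compactly supported force and a prescribed velocity $\lambda\ee$ at infinity. For $\lambda>0$, the existence theorem of Guillod, Korobkov and Ren requires the force to be small compared with $\lambda$. We remove this restriction for jet forces, that is, mirror-symmetric forces whose curl is nonnegative in the upper half-plane: a solution exists for every size of the force and every $\lambda$. A point force directed along the stream is included. We also obtain open sets of arbitrarily large forces, with no symmetry or sign condition, for which the problem is solvable at a given $\lambda>0$.

The main tool is a compactness theorem with no smallness assumption. It says that symmetric flows with bounded Dirichlet integrals keep their velocity at infinity in the limit, provided that their distant vorticity has the sign of a jet.
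\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

Let $\fe$ be a force with compact support in $\R^2$ and let $\lambda\ge0$. We are interested in the solvability of
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
&-\Delta\we+(\we\cdot\nabla)\we+\nabla p=\fe,\\
&\dv\we=0,\\
&\we(z)\to\lambda\ee\quad\text{as }|z|\to\infty,
\end{aligned}
\right.
\end{equation}
where $z=(x,y)$. Solutions with finite Dirichlet integral are called $D$-solutions. In the plane this integral does not control the value at infinity, so \eqref{NSE}$_3$ may be lost in a limit of approximate solutions. This difficulty goes back to Leray \cite{Leray}.

Guillod, Korobkov and Ren \cite{GKR} constructed a $D$-solution of \eqref{NSE}$_{1,2}$ for every $\fe\in H^{-1}$ supported in a disc $B_R$. They verified \eqref{NSE}$_3$ in two scenarios:
\begin{enumerate}
\item[(I)] $\|\fe\|_{H^{-1}(B_{2R})}\le\e_0\lambda\ln^{-1/2}\bigl(2+\frac1{\lambda R}\bigr)$, where $\e_0$ is a small universal constant;
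\item[(II)] $\lambda=0$ and the total force $\F(\fe)=\int\fe$ is zero.
\end{enumerate}
They single out the removal of these restrictions as the key open problem for \eqref{NSE}. Here we solve it for the forces that drive a symmetric jet along the stream.

Let $\W_R$ be the space of vector distributions in $W^{-1,3/2}(\R^2)=(W^{1,3}(\R^2))'$ supported in $\overline B_R$, and denote its norm by $\|\cdot\|$. It contains all $H^{-1}$ forces and all finite measures with this support. A vector field is \emph{symmetric} if its first component is even in $y$ and its second component is odd in $y$. We call a symmetric $\fe\in\W_R$ a \emph{jet force} if
\begin{equation}\label{jet}
\langle\curl\fe,\varphi\rangle:=\langle f_1,\partial_y\varphi\rangle-\langle f_2,\partial_x\varphi\rangle\ge0
\end{equation}
for all $\varphi\in C_c^\infty(\R^2)$ that are odd in $y$ and satisfy $y\varphi\ge0$.

For smooth $\fe$, condition \eqref{jet} means $y\curl\fe\ge0$. It holds for $\fe=g\,\ee$ whenever $g$ is integrable, compactly supported, even in $y$ and nonincreasing in $|y|$. It also holds for the point force $\delta_0\ee$. Jet forces form a convex cone, so the condition says nothing about size.

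We prove that \eqref{NSE} is solvable in three further scenarios.
\begin{enumerate}
\item[(III)] \emph{$\fe$ is any jet force and $\lambda\ge0$ is arbitrary} (Theorem~\ref{th-jet}).
\item[(IV)] $\fe$ is symmetric and close to a jet force with nonzero total force. The required closeness is uniform as $\lambda\to0$ (Theorem~\ref{th-sym}).
\item[(V)] $\lambda>0$, and $\fe$ is any force close to $t\fe_0$, symmetric or not. Here $\fe_0$ is a jet force and $t>0$ is any amplitude outside a locally finite set (Theorem~\ref{th-open}).
\end{enumerate}
Applied to the point force, (IV) and (V) give results with no sign condition (Corollary~\ref{cor}). For instance, if $\fe\in H^{-1}$ is symmetric and $\F_1(\fe)>0$, then each sufficiently small positive multiple of $\fe$ admits a solution for \emph{all} $\lambda\ge0$.

\subsection{Main tool: a compactness theorem at infinity}

Consider symmetric solutions $\we_k$ with limits $\lambda_k\ee$ and bounded Dirichlet integrals, converging locally to $\we$. The second basic estimate of \cite{GKR} bounds the loss of velocity at infinity by the Dirichlet integral that escapes to infinity. In Scenario I this excludes a loss because the data are small. Theorem~\ref{th-comp} replaces smallness by the condition that the vorticity $\omega_k$ has the sign of $y$ outside a fixed disc.

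Let $\Phi$ be the Bernoulli pressure and $\psi$ the stream function. Amick's function $\Phi+\omega\psi$ is monotone along the level curves of $\omega$ \cite{Amick}. This makes it almost constant far from the origin, uniformly in $k$. We then blow down to Euler flows, as in \cite{KR22,GKR}. The limits have locally constant vorticity where $\psi\ne0$, which is a form of the Prandtl--Batchelor principle \cite{Bat}. The sign condition gives $\psi>0$ in the whole upper half-plane, so all the limits are uniform streams.

The velocity could still drift slowly over a very long annulus. We exclude this by integrating the equations against the closed form $d\arg(x+i\psi)$, which bounds the drift by the oscillation of $\Phi$.

Existence then follows by continuation in the amplitude of the force. For this we use the analytic method of Dancer \cite{Dancer,BT}, which also provides the nondegenerate solutions needed in (V).

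\subsection{Open problems and discussion}

The other existence results in the literature for \eqref{NSE} with $\lambda>0$ are, to our knowledge, perturbative. They follow the approach of Finn and Smith \cite{FS}; see \cite[Section XII.5]{G} and the references in \cite{Wat}. In particular, Watanabe \cite{Wat} treats small forces without compact support, among them a small point force.

For the flow past an obstacle, the limit at infinity of Leray's solutions was identified by Korobkov and Ren \cite{KR22} at small Reynolds numbers, and by Zhang \cite{Zhang} under an explicit bound on the Dirichlet integrals. Symmetric flows past an obstacle at arbitrary Reynolds numbers are studied in \cite{Amick,G99}. For \eqref{NSE} with $\lambda=0$ and small symmetric forces, see \cite{Yam}.

We do not settle the problem of \cite{GKR} for arbitrary forces. In particular, we do not treat a strong jet directed against the stream. There our classification of Euler limits fails, because the Sadovskii pair of vortex patches \cite{Sad,CJS} satisfies the same limiting relations. We also make no claim of uniqueness.

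\subsection{Organization of the paper}

Section~\ref{sec-pre} collects notation and known results. Section~\ref{sec-comp} contains the compactness theorem, and Section~\ref{sec-unif} verifies its hypotheses for jet forces and their symmetric perturbations. The existence theorems are stated and proved in Section~\ref{sec-ex}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations}

We write $r=|z|$, $S_\rho=\partial B_\rho$, $\Omega_\rho=\{r>\rho\}$ and $\mathbb H=\{y>0\}$. The mean of $\we$ over $S_\rho$ is $\bar\we(\rho)$, and $\|\cdot\|_q$ is the norm of $L^q(\R^2)$. We put
\[
\nabla^\perp=(-\partial_y,\partial_x),\qquad \omega=\partial_xw_2-\partial_yw_1,\qquad \Phi=p+\tfrac12|\we|^2 .
\]
This sign of $\omega$ is opposite to that in \cite{GKR}. A stream function satisfies $\we=(\partial_y\psi,-\partial_x\psi)$, so that $-\Delta\psi=\omega$. For a symmetric field we choose $\psi$ odd in $y$. Integration along the arc from $z$ to the nearer half-axis then gives
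\begin{equation}\label{arc}
|\psi(z)|\le\tfrac\pi2\,|y|\max_{S_r}|\we| .
\end{equation}

For $\fe\in\W_R$, a \emph{solution} of \eqref{NSE} is a field $\we\in W^{1,3/2}_{\rm loc}(\R^2)$ with $\nabla\we\in L^2(\Omega_{2R})$ that satisfies \eqref{NSE}$_{1,2}$ in distributions and \eqref{NSE}$_3$ uniformly. When $\fe\in H^{-1}$, all the solutions we construct are $D$-solutions in the whole plane.

\subsection{Function spaces}

Let $X$ be the Banach space of solenoidal fields with finite norm
\[
\|\ve\|_X=\|\ve\|_6+\|v_2\|_3+\|\nabla\ve\|_2+\|\partial_x\ve\|_{6/5}+\|\nabla^2\ve\|_{6/5},
\]
and let $X_s$ be the subspace of symmetric fields. If $\ve\in X$, then $\nabla\ve\in L^3$. Hence $\ve$ is continuous, tends to zero at infinity, and $\|\ve\|_\infty\le C\|\ve\|_X$. The next lemma is the case $q=6/5$ of \cite[Theorem VII.4.1]{G}.

\begin{lemma}[\cite{G}]\label{lem-oseen}
Let $\lambda>0$. For every $\gv\in L^{6/5}(\R^2)$ there is a unique $\ve=\mathcal E_\lambda\gv\in X$ such that $-\Delta\ve+\lambda\partial_x\ve+\nabla p=\gv$ for some $p$. The operator $\mathcal E_\lambda:L^{6/5}\to X$ is bounded.
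\end{lemma}

We separate the rough part of the force as follows.

\begin{lemma}\label{lem-dec}
Every $\fe\in\W_R$ can be written as $\fe=-\Delta\he+\nabla\pi+\gv$, where $\he,\pi,\gv$ have compact support in $B_{2R}$ and $\dv\he=0$. The map $\fe\mapsto(\he,\gv)\in W^{1,3/2}\times L^2$ is linear, bounded and preserves symmetry. If $\fe\in H^{-1}$, then $\he\in H^1$.
\end{lemma}

\begin{proof}
Let $(\mathbf U,P)$ be the convolution of $\fe$ with the fundamental solution of the Stokes system. It is smooth outside $\overline B_R$. By the Calder\'on--Zygmund estimates, $\mathbf U\in W^{1,3/2}_{\rm loc}$, and $\mathbf U\in H^1_{\rm loc}$ if $\fe\in H^{-1}$. Write $\mathbf U=\nabla^\perp\phi$ with $\phi(0)=0$, and fix a radial $\chi\in C_c^\infty(B_{2R})$ equal to $1$ on $B_{3R/2}$. Take $\he=\nabla^\perp(\chi\phi)$ and $\pi=\chi P$. The remainder $\gv$ vanishes in $B_{3R/2}$ and is smooth.
\end{proof}

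For $\lambda>0$ define $\mathcal N_\lambda:X\times\W_R\to X$ by
\begin{equation}\label{N}
\mathcal N_\lambda(\ve,\fe)=\ve+\mathcal E_\lambda\bigl(\lambda\partial_x\he-\gv+(\ue\cdot\nabla)\ue\bigr),\qquad \ue=\he+\ve .
\end{equation}
Each zero of $\mathcal N_\lambda$ gives the solution $\we=\lambda\ee+\he+\ve$ of \eqref{NSE}. For $\rho\ge2R$, H\"older's inequality gives
\begin{align}
\|(\ue\cdot\nabla)\ue'\|_{L^{6/5}(B_\rho)}&\le\|\ue\|_{L^6(B_\rho)}\|\nabla\ue'\|_{L^{3/2}(B_\rho)},\label{near}\\
\|(\ve\cdot\nabla)\ve'\|_{L^{6/5}(\Omega_\rho)}&\le\|v_1\|_{L^\infty(\Omega_\rho)}\|\partial_x\ve'\|_{L^{6/5}(\Omega_\rho)}\notag\\
&\quad+\|v_2\|_{L^3(\Omega_\rho)}\|\partial_y\ve'\|_{L^2(\Omega_\rho)}.\label{far}
\end{align}
Since $W^{1,3/2}\subset L^6$, the map $\mathcal N_\lambda$ is a continuous quadratic polynomial.

Moreover, $\partial_\ve\mathcal N_\lambda-I$ is compact at every point. To see this, consider the operator $\ve'\mapsto(\ue\cdot\nabla)\ve'+(\ve'\cdot\nabla)\ue$ from $X$ to $L^{6/5}$. By \eqref{far}, its part on $\Omega_\rho$ tends to zero in norm as $\rho\to\infty$. Its part on $B_\rho$ is compact, by \eqref{near} and the compact embedding $W^{2,6/5}(B_\rho)\subset H^1(B_\rho)$.

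\subsection{Properties of $D$-solutions}

Where the force vanishes, solutions are real-analytic and satisfy
\begin{equation}\label{bern}
\nabla\Phi=\nabla^\perp\omega-\omega\nabla\psi,\qquad\text{equivalently}\qquad \omega\we=\nabla\omega+\nabla^\perp\Phi .
\end{equation}
In particular $\Delta\omega=\we\cdot\nabla\omega$, so $\omega$ obeys the maximum principle. Every solenoidal field satisfies $r\partial_rw_1=-\partial_\theta w_2-y\omega$ in polar coordinates. Therefore
\begin{equation}\label{mean}
\bar w_1(\rho_1)-\bar w_1(\rho_2)=\frac1{2\pi}\int_{\rho_1<r<\rho_2}\frac{y\,\omega}{r^2}\,dz .
\end{equation}

We use the following known results.

\begin{lemma}\label{lem-known}
Let $\we$ be a $D$-solution of the unforced Navier--Stokes equations in $\Omega_R$, and let $\rho>R$.
\begin{enumerate}
\item[\rm(i)] {\rm\cite{GW,KPR20,KPR19}} As $|z|\to\infty$, the velocity tends uniformly to a constant $\we_0$, the pressure tends uniformly to a constant, and $\omega\to0$ uniformly.
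\item[\rm(ii)] {\rm\cite[Section 3]{GKR}} With a universal constant $C$,
\[
|\bar\we(\rho)|\le|\we_0|+\rho^{-1}+C\|\nabla\we\|_{L^2(\Omega_\rho)} .
\]
\item[\rm(iii)] {\rm\cite[Corollary 6]{KR24}} If $\bar\we(\rho)\ne0$, then with a universal constant $C$,
\[
\sup_{r\ge2\rho}|\we-\we_0|\le C\ln^{1/2}\Bigl(2+\frac1{\rho|\bar\we(\rho)|}\Bigr)\|\nabla\we\|_{L^2(\Omega_\rho)} .
\]
\item[\rm(iv)] {\rm\cite{Saz,Smith}, \cite[Sections 6--7]{GKR}} If $\we$ is a $D$-solution in $\R^2$ with a compactly supported force $\fe\in H^{-1}$, and $\we_0\ne0$, then $\|\nabla\we\|_2^2=\langle\fe,\we-\we_0\rangle$.
\end{enumerate}
\end{lemma}

Parts (ii) and (iii) follow from the cited estimates on annuli by sending the outer radius to infinity. In (ii) the first basic estimate of \cite{GKR} is needed only when $\rho|\bar\we(\rho)|\ge1$.

\section{The compactness theorem}\label{sec-comp}

\begin{theorem}\label{th-comp}
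Let $\we_k$ be symmetric solutions of the unforced Navier--Stokes equations in $\Omega_R$, with zero flux through the circles $S_r$. Suppose that
\[
\sup_k\int_{\Omega_R}|\nabla\we_k|^2<\infty,\qquad y\,\omega_k\ge0\ \text{ in }\Omega_R,\qquad \lim_{|z|\to\infty}\we_k(z)=\lambda_k\ee ,
\]
where $\lambda_k>0$ and $\lambda_k\to\lambda\ge0$. If $\we_k\to\we$ in $C^\infty_{\rm loc}(\Omega_R)$, then $\we(z)\to\lambda\ee$ as $|z|\to\infty$.
\end{theorem}

\begin{proof}
We normalize the pressures so that they converge locally. The limit is a symmetric $D$-solution. By Lemma~\ref{lem-known}(i), it tends to $b\,\ee$ at infinity for some $b\in\R$. After adding one constant to all the pressures, its Bernoulli pressure satisfies $\Phi(z)\to0$ as $|z|\to\infty$.

Put $m_k(r)=\bar w_{k,1}(r)$ and $m(r)=\bar w_1(r)$. By \eqref{mean} these functions are nonincreasing. Hence $m_k\ge\lambda_k$ and $m\ge b\ge\lambda$. Assume, for a contradiction, that $b>\lambda$, and set
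\[
\beta=\tfrac12(b+\lambda)>0 .
\]
Below, $k$ is large and constants are independent of $k$.

\medskip
\textsc{Step 1.} \emph{Choice of a long annulus.}
The function $q_k=\psi_k/y$ extends continuously to the axis, and so does $q=\psi/y$. Apply \eqref{arc} to $\we-b\ee$, to $\we_k-\lambda_k\ee$ and to $\we_k-\we$. We find that $q\to b$ and $q_k\to\lambda_k$ at infinity, and that $q_k\to q$ locally uniformly.

Fix $r_0\ge4R$ such that $q>\beta$ for $r\ge r_0$. Since $\lambda_k<\beta$, there is a first radius $L_k>r_0$ at which the minimum of $q_k$ over the circle equals $\beta$. Thus
\begin{equation}\label{Lk}
L_k\to\infty,\qquad q_k\ge\beta\ \text{ for }r_0\le r\le L_k,\qquad \min_{S_{L_k}}q_k=\beta .
\end{equation}
As $m_k(2R)\ge\beta$, Lemma~\ref{lem-known}(iii) bounds $\we_k$ uniformly for $r\ge r_0$. Then \eqref{arc} bounds $q_k$.

The function $\psi_k$ is superharmonic in $\mathbb H\cap\Omega_{r_0}$. It is nonnegative on the boundary, and also near infinity because $\lambda_k>0$. By the minimum principle it is nonnegative throughout this set. Hence
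\begin{equation}\label{bounds}
|\we_k|\le C,\qquad 0\le q_k\le C\qquad\text{for }r\ge r_0 .
\end{equation}

\medskip
\textsc{Step 2.} \emph{Amick's function $\gamma_k=\Phi_k+\omega_k\psi_k$ satisfies}
\begin{equation}\label{gamma}
\lim_{\rho\to\infty}\ \limsup_{k\to\infty}\ \sup_{\Omega_\rho}\bigl(|\omega_k|+|\gamma_k|\bigr)=0 .
\end{equation}
The maximum principle gives $\sup_{\Omega_\rho}|\omega_k|\le\max_{S_\rho}|\omega_k|$. The right side tends to $\max_{S_\rho}|\omega|$ as $k\to\infty$, which proves the assertion for $\omega_k$. For $\gamma_k$ we claim that
\begin{equation}\label{level}
|\gamma_k(z)|\le\max_{S_\sigma}|\Phi_k|+|\omega_k(z)|\max_{S_\sigma}|\psi_k|\qquad\text{if }|z|>\sigma\ge r_0 .
\end{equation}

If $\omega_k\equiv0$, then $\Phi_k$ is constant and \eqref{level} is clear. Otherwise, by analyticity and Sard's theorem, the points $z$ for which $c=\omega_k(z)$ is a nonzero regular value are dense. It suffices to treat such points. The set $\{\omega_k=c\}\cap\overline\Omega_\sigma$ is then compact, and $|\nabla\omega_k|$ has a positive lower bound on it. By \eqref{bern},
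\[
\nabla\gamma_k=\nabla^\perp\omega_k+\psi_k\nabla\omega_k .
\]
So the derivative of $\gamma_k$ along the level curve through $z$, suitably oriented by arclength, is $|\nabla\omega_k|$. Since $\gamma_k$ is bounded on compact sets, this curve must reach $S_\sigma$ in both directions. The value $\gamma_k(z)$ lies between the values of $\Phi_k+c\,\psi_k$ at the two endpoints, which proves \eqref{level}.

Now take the supremum of \eqref{level} over $\Omega_\rho$. Letting $k\to\infty$, then $\rho\to\infty$, and then $\sigma\to\infty$, we obtain \eqref{gamma}.

\medskip
\textsc{Step 3.} \emph{Let $z_k=(x_k,y_k)\in\mathbb H$ satisfy $|z_k|\to\infty$ and $|z_k|\le L_k$, possibly along a subsequence of indices. Then}
\begin{equation}\label{point}
\Phi_k(z_k)\to0,\qquad w_{k,1}(z_k)-q_k(z_k)\to0 .
\end{equation}
We may pass to further subsequences in proving this.

Suppose first that $y_k$ is bounded. Then $\Phi_k(z_k)\to0$ by \eqref{bounds} and \eqref{gamma}. The fields $\we_k((x_k,0)+\cdot)$ are bounded and solenoidal, and their vorticities tend to zero locally uniformly. So a subsequence converges locally uniformly to a bounded harmonic field on $\R^2$, that is, to a constant. Since $q_k(z_k)$ is the mean of $w_{k,1}$ over the segment from $(x_k,0)$ to $z_k$, \eqref{point} follows.

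Suppose next that $y_k\to\infty$. For $\zeta\in\mathbb H$ and $z=(x_k,0)+y_k\zeta$, put
\[
\hat\psi_k(\zeta)=y_k^{-1}\psi_k(z),\qquad\hat\omega_k(\zeta)=y_k\omega_k(z),\qquad
(\hat\we_k,\hat p_k,\hat\Phi_k)(\zeta)=(\we_k,p_k,\Phi_k)(z).
\]
These are defined on any compact subset of $\mathbb H$ for large $k$. The $L^2$ norm of $\hat\omega_k$ is bounded independently of the subset. By \eqref{bern} and \eqref{gamma},
\begin{equation}\label{resc}
\nabla\hat\Phi_k=y_k^{-1}\nabla^\perp\hat\omega_k-\hat\omega_k\nabla\hat\psi_k,\qquad
\hat\Phi_k+\hat\omega_k\hat\psi_k\to0\ \text{ in }L^\infty_{\rm loc}(\mathbb H).
\end{equation}
By \eqref{bounds}, we may assume that $\hat\psi_k$ converges locally uniformly to a superharmonic function $\hat\psi$ with $0\le\hat\psi\le C\zeta_2$. By \eqref{Lk}, $\hat\psi(0,1)\ge\beta$. The strong minimum principle gives $\hat\psi>0$ in $\mathbb H$.

We now improve the convergence. The second relation in \eqref{resc} bounds $\hat p_k$ in $L^2_{\rm loc}$. The pressure satisfies
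\[
-\Delta\hat p_k=\dv\dv(\hat\we_k\otimes\hat\we_k)=\operatorname{tr}\bigl((\nabla\hat\we_k)^2\bigr).
\]
As $\hat\we_k$ is bounded, the first equality and interior Calder\'on--Zygmund estimates bound $\hat p_k$ in $L^4_{\rm loc}$. Since $\hat\psi>0$, relation \eqref{resc} then bounds $\hat\omega_k$ in $L^4_{\rm loc}$. Hence $\hat\we_k$ is bounded in $W^{1,4}_{\rm loc}$, and the second equality bounds $\hat p_k$ in $W^{2,2}_{\rm loc}$.

Along a subsequence, therefore, $\hat\we_k$ and $\hat\Phi_k$ converge locally uniformly and weakly in $W^{1,4}_{\rm loc}$. In the limit,
\[
\nabla\hat\Phi=-\hat\omega\nabla\hat\psi,\qquad\hat\Phi=-\hat\omega\hat\psi,\qquad\hat\omega=-\Delta\hat\psi\in L^2(\mathbb H).
\]
The first two identities give $\nabla(\hat\Phi/\hat\psi)=0$. So $\hat\omega$ is constant in $\mathbb H$, and being square integrable it vanishes. Thus $\hat\Phi=0$ and $\hat\psi$ is harmonic. Odd reflection and Liouville's theorem give
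\begin{equation}\label{uniform}
\hat\psi=c\,\zeta_2,\qquad\hat\we=c\,\ee
\end{equation}
for a constant $c$. Evaluating at $\zeta=(0,1)$ proves \eqref{point}.

\medskip
\textsc{Step 4.} \emph{Along a subsequence, $m_k(L_k)\to c\le\beta$.}
Apply \eqref{uniform} with $z_k=(0,L_k)$. By symmetry, \eqref{bounds} and dominated convergence, $m_k(L_k)\to c$. Since the $\hat\psi_k$ are uniformly Lipschitz on $A=\{\frac12\le|\zeta|\le2\}$, they converge to $c\,\zeta_2$ uniformly there.

Let $H_k$ be the harmonic function in $A$ with the same boundary values as $\hat\psi_k$. It is odd in $\zeta_2$, so $\hat\psi_k\ge H_k$ in $A\cap\mathbb H$ by superharmonicity. Also $H_k\to c\,\zeta_2$ in $C^1$ near $S_1$, and hence $H_k/\zeta_2\to c$ uniformly on $S_1$. The last relation in \eqref{Lk} now gives $\beta\ge c$.

\medskip
\textsc{Step 5.} \emph{The mean velocity cannot drift across the annulus.}
Let $\e>0$. By Steps 2 and 3, symmetry and continuity up to the axis, there is $\rho\ge r_0+1/\e$ such that for all large $k$
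\begin{equation}\label{neck}
|\Phi_k|+|\omega_k|\le\e,\qquad w_{k,1}\ge\tfrac12\beta\qquad\text{in }A_k=\{\rho\le r\le L_k\}.
\end{equation}
In $A_k$ we have $\beta\le q_k\le C$, so $x^2+\psi_k^2$ is comparable to $r^2$. The constants here and below do not depend on $\e$ or $\rho$. Define
\[
\av_k=\frac{\psi_k\ee-x\nabla\psi_k}{x^2+\psi_k^2}.
\]
This field is locally the gradient of $-\arg(x+i\psi_k)$, so $\curl\av_k=0$. Moreover,
\[
|\av_k|\le\frac Cr,\qquad
|\dv\av_k|=\Bigl|\frac{x\,\omega_k}{x^2+\psi_k^2}-\av_k\cdot\nabla\ln(x^2+\psi_k^2)\Bigr|\le C\Bigl(\frac{|\omega_k|}r+\frac1{r^2}\Bigr).
\]
Since $\we_k\cdot\nabla\psi_k=0$ and $y\omega_k\ge0$, \eqref{neck} implies
\[
\omega_k\we_k\cdot\av_k=\frac{\omega_kw_{k,1}\psi_k}{x^2+\psi_k^2}\ge\frac1C\,\frac{y\,\omega_k}{r^2}.
\]
On the other hand, the second form of \eqref{bern} gives
\[
\omega_k\we_k\cdot\av_k=\dv(\omega_k\av_k)+\curl(\Phi_k\av_k)-\omega_k\dv\av_k .
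\]
Integrate over $A_k$, and use \eqref{mean}, \eqref{neck} and the bound on $\|\omega_k\|_{L^2}$:
\[
m_k(\rho)-m_k(L_k)\le C\e+C\int_{A_k}\Bigl(\frac{\omega_k^2}r+\frac{|\omega_k|}{r^2}\Bigr)dz\le C\e+\frac C\rho\le C\e .
\]
By Step 4, the left side tends along a subsequence to $m(\rho)-c\ge b-\beta>0$. For small $\e$ this is a contradiction. Hence $b=\lambda$.
\end{proof}

\section{Uniform bounds and the sign of the vorticity}\label{sec-unif}

The first lemma adapts the a priori bound of \cite[Section 5]{GKR} to forces in $\W_R$.

\begin{lemma}\label{lem-bound}
Let $\fe_0\in\W_R$ and $\Lambda>0$. There are $\eta_1,K>0$ with the following property. If $\fe\in\W_R$, $\|\fe-\fe_0\|\le\eta_1$, $0\le t\le1$, $0<\lambda\le\Lambda$ and $\mathcal N_\lambda(\ve,t\fe)=0$, then $\ve$ and the associated solution $\we$ satisfy
\[
\|\nabla\ve\|_2+\|\we\|_{L^6(B_{3R})}\le K .
\]
\end{lemma}

\begin{proof}
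Let $(\he,\gv)$ and $(\he_0,\gv_0)$ correspond to $\fe$ and $\fe_0$ in Lemma~\ref{lem-dec}. Given $\e>0$, choose a solenoidal $\ke\in C_c^\infty(B_{2R})$ with $\|\he_0-\ke\|_6<\e/2$. Then choose $\eta_1\le1$ so that $\|\he-\ke\|_6\le\e$.

Put $\se=t(\he-\ke)$ and $\tilde\ve=\ve+t\ke$, so that $\we=\lambda\ee+\tilde\ve+\se$. The field $\lambda\ee+\tilde\ve$ is a $D$-solution in $\R^2$ with the force
\begin{equation}\label{eff}
\tilde\fe=t(\gv-\Delta\ke)-\lambda\partial_x\se-\dv(\se\otimes\se+\se\otimes\tilde\ve+\tilde\ve\otimes\se).
\end{equation}
This force belongs to $H^{-1}$ and is supported in $B_{2R}$.

Let $d=\|\nabla\tilde\ve\|_2$. Lemma~\ref{lem-known}(ii) and Poincar\'e's inequality give $\|\tilde\ve\|_{L^6(B_{3R})}\le C(1+d)$ with $C=C(R,\Lambda)$. By the energy equality,
\[
d^2=\langle\tilde\fe,\tilde\ve\rangle\le C_\e(1+d)+2\|\se\|_6\|\tilde\ve\|_{L^3(B_{2R})}\,d\le C_\e(1+d)+C\e(1+d)d ,
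\]
where $C_\e$ also depends on $\fe_0$. Fixing $\e$ with $C\e\le\frac12$ bounds $d$, and the lemma follows.
\end{proof}

For a jet force, $\F_1(\fe_0)=\langle\curl\fe_0,y\rangle\ge0$. So the next lemma always applies with $\fe=\fe_0$.

\begin{lemma}\label{lem-sign}
For all $K,R>0$ there is $c_0>0$ with the following property. Let $\fe_0\in\W_R$ be a jet force, and let $\fe\in\W_R$ be symmetric with $\|\fe-\fe_0\|\le c_0\F_1(\fe_0)$. Let $\we$ be a symmetric solution with force $t\fe$, $t\ge0$, such that $\|\we\|_{L^6(B_{3R})}\le K$. Then $y\omega\ge0$ in $\Omega_{3R}$.
\end{lemma}

\begin{proof}
Let $\vartheta\in C_c^\infty(\Omega_{3R})$ be odd in $y$ with $y\vartheta\ge0$. Since $\omega$ is odd, it suffices to show that $\int\omega\vartheta\ge0$. For large $\rho$, solve
\[
-\Delta\varphi-\we\cdot\nabla\varphi=\vartheta\ \text{ in }B_\rho,\qquad\varphi=0\ \text{ on }S_\rho .
\]
As $\we\in L^6(B_\rho)$ is solenoidal, the Lax--Milgram theorem gives a unique solution in $H_0^1$. Elliptic regularity gives first $\varphi\in W^{2,3/2}$ and then $\varphi\in W^{2,3}$. By uniqueness $\varphi$ is odd in $y$. By the maximum principle in the half-disc, $y\varphi\ge0$.

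The solutions $\varphi_\pm$ with right sides $\max(\pm\vartheta,0)$ are nonnegative, so $\partial_n\varphi_\pm\le0$ on $S_\rho$. Integrating their equations gives $\int_{S_\rho}|\partial_n\varphi|\,ds\le\|\vartheta\|_1$.

The vorticity belongs to $L^{3/2}_{\rm loc}$, is smooth near $S_\rho$, and satisfies $-\Delta\omega+\dv(\omega\we)=t\curl\fe$. Testing with $\varphi$ yields
\begin{equation}\label{dual}
\int\omega\vartheta=t\langle\curl\fe,\varphi\rangle-\int_{S_\rho}\omega\,\partial_n\varphi\,ds
\ge t\langle\curl\fe,\varphi\rangle-\|\vartheta\|_1\max_{S_\rho}|\omega| .
\end{equation}
The last term tends to zero as $\rho\to\infty$. It remains to prove that $\langle\curl\fe,\varphi\rangle\ge0$.

Condition \eqref{jet} extends to odd functions in $W^{2,3}(B_{2R})$ that are nonnegative for $y>0$. Indeed, a radial cut-off and convolution with a radially decreasing mollifier preserve both properties. This finishes the proof when $\fe=\fe_0$.

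In general, let $\mu\ge0$ be the infimum of $\varphi/y$ over $B_{5R/2}\cap\mathbb H$. In $B_{3R}\cap\mathbb H$, the function $\varphi$ is a nonnegative solution of the homogeneous equation and vanishes on the axis. The boundary Harnack inequality for drifts in $L^q$, $q>2$ \cite{Sir}, gives $\varphi/y\le C\mu$ in $B_{5R/2}\cap\mathbb H$, with $C=C(K,R)$. By interior estimates, $\|\varphi\|_{W^{2,3}(B_{2R})}\le C\mu$. Applying \eqref{jet} to $\varphi-\mu y$, we obtain
\[
\langle\curl\fe,\varphi\rangle\ge\mu\,\F_1(\fe_0)-C\mu\,\|\fe-\fe_0\|\ge0,
\]
provided $c_0\le1/C$.
\end{proof}

For a jet force $\fe_0\in\W_R$ and $\Lambda>0$, take $\eta_1,K$ from Lemma~\ref{lem-bound} and $c_0$ from Lemma~\ref{lem-sign}. Put
\begin{equation}\label{eta}
\eta=\min\{\eta_1,\ c_0\F_1(\fe_0)\}\ge0 .
\end{equation}

\begin{lemma}\label{lem-proper}
Let $\fe\in\W_R$ be symmetric with $\|\fe-\fe_0\|\le\eta$, and let $0<\lambda\le\Lambda$. Then the set
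\[
Z=\{(\ve,t)\in X_s\times[0,1]:\ \mathcal N_\lambda(\ve,t\fe)=0\}
\]
is compact.
\end{lemma}

\begin{proof}
Let $(\ve_k,t_k)\in Z$ and $\we_k=\lambda\ee+t_k\he+\ve_k$. By Lemma~\ref{lem-bound} and interior regularity, we may assume that $t_k\to t$, that $\nabla\ve_k\rightharpoonup\nabla\ve$ in $L^2$, and that $\ve_k\to\ve$ in $L^6_{\rm loc}(\R^2)$ and in $C^\infty_{\rm loc}(\Omega_{2R})$. By Lemma~\ref{lem-sign}, Theorem~\ref{th-comp} applies in $\Omega_{3R}$. Hence $\ve\to0$ at infinity.

The fields $\lambda\ee+\ve_k$ are $D$-solutions with the forces $\tilde\fe_k$ given by \eqref{eff} with $\ke=0$. These converge strongly in $H^{-1}$ to the force $\tilde\fe$ of $\lambda\ee+\ve$. All these solutions have the same nonzero limit, so Lemma~\ref{lem-known}(iv) gives
\[
\|\nabla\ve_k\|_2^2=\langle\tilde\fe_k,\ve_k\rangle\to\langle\tilde\fe,\ve\rangle=\|\nabla\ve\|_2^2 .
\]
Thus $\nabla\ve_k\to\nabla\ve$ strongly in $L^2$.

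By \eqref{mean}, $\bar w_{k,1}(\rho)\ge\lambda$ for $\rho>3R$. Lemma~\ref{lem-known}(iii) therefore shows that for each $\e>0$ there is $\rho>3R$ with
\[
\|\ve_k\|_{L^\infty(\Omega_\rho)}+\|\nabla\ve_k\|_{L^2(\Omega_\rho)}\le\e\qquad\text{for all }k .
\]
We conclude by absorbing the far part of the nonlinearity, as in \cite{Saz}. Put $\ue_k=t_k\he+\ve_k$. By \eqref{near}, the sequence $(\ue_k\cdot\nabla)\ue_k$ converges in $L^{6/5}(B_\rho)$. By \eqref{far},
\begin{equation}\label{tail}
\|(\ue_k\cdot\nabla)\ue_k\|_{L^{6/5}(\Omega_\rho)}\le\e\|\ve_k\|_X .
\end{equation}
First take $\e$ with $\e\|\mathcal E_\lambda\|\le\frac12$. Then the equation $\mathcal N_\lambda(\ve_k,t_k\fe)=0$ shows that $\ve_k$ is bounded in $X$. Since $\e$ in \eqref{tail} is arbitrary, $(\ue_k\cdot\nabla)\ue_k$ now converges in $L^{6/5}(\R^2)$. Using the equation again, we see that $\ve_k$ converges in $X$.
\end{proof}

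\section{Existence with the prescribed limiting velocity}\label{sec-ex}

Call a zero of $\mathcal N_\lambda$ \emph{nondegenerate} if $\partial_\ve\mathcal N_\lambda$ is invertible there on the whole space $X$, and not merely on $X_s$. The following parity argument is a version of analytic continuation of solution branches \cite{Dancer,BT}.

\begin{lemma}\label{lem-cont}
In the setting of Lemma~\ref{lem-proper}, the set $Z$ has a point over every $t\in[0,1]$. For all but finitely many $t$, it has a nondegenerate one.
\end{lemma}

\begin{proof}
The map $(\ve,t)\mapsto\mathcal N_\lambda(\ve,t\fe)$ is real-analytic and sends $X_s\times\R$ into $X_s$. Let $\tilde Z$ be its zero set in $X_s\times\R$, and let $Z^*$ be the set of nondegenerate points of $\tilde Z$. At a point of $Z^*$, the restriction of $\partial_\ve\mathcal N_\lambda$ to $X_s$ is an injective compact perturbation of the identity, hence invertible. So $Z^*$ is locally an analytic graph over the $t$-axis.

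Fix $a=(\ve_0,t_0)\in Z$. Near $a$, the Lyapunov--Schmidt reduction identifies $\tilde Z$ with a real-analytic subset of some $\R^n\times\R$, preserving the coordinate $t$. The analytic Fredholm family $\partial_\ve\mathcal N_\lambda:X\to X$ is invertible exactly where a scalar analytic function $J$ is nonzero. One may take for $J$ the determinant of a finite-dimensional Schur complement. Thus $Z^*=\tilde Z\cap\{J\ne0\}$ is semianalytic, of dimension at most one.

By the local structure of such sets (see \cite{BM} and \cite[Chapter 7]{BT}), near $a$ the set $Z^*\setminus\{a\}$ is a finite, possibly empty, union of disjoint arcs issuing from $a$. Each arc is the half $s>0$ of an injective analytic Puiseux parametrization $\Gamma(s)$, $|s|<s_0$, with $\Gamma(0)=a$. This half determines the other half.

By analyticity, the whole curve $\Gamma$ lies in $\tilde Z$, and $J(\Gamma(s))\ne0$ for small $s\ne0$. So the half $s<0$ is again one of the arcs. Hence the arcs come in pairs. On each arc, $t$ is strictly monotone.

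Let $n(t)$ be the number of points of $Z^*$ over $t$. Since $Z$ is compact, only finitely many points over $t_0$ have arcs issuing from them. For $t\in[0,1]\setminus\{t_0\}$ close to $t_0$, every point of $Z^*$ over $t$ lies on one of these arcs. Therefore $n(t)$ is finite and constant on each side of $t_0$, close to $t_0$. If $0<t_0<1$, the two values have an even sum. By compactness of $[0,1]$, the parity of $n(t)$ is constant outside a finite set.

For $t=0$ the energy equality leaves only $\ve=0$, and there $\partial_\ve\mathcal N_\lambda=I$. So $n(t)=1$ for small $t$, and $n(t)$ is odd outside a finite set. Finally, the projection of $Z$ to $[0,1]$ is closed, so it is the whole interval.
\end{proof}

\subsection{Scenarios III and IV: symmetric forces}

\begin{theorem}\label{th-jet}
For every jet force $\fe\in\W_R$ and every $\lambda\ge0$, problem \eqref{NSE} has a symmetric solution. If $\fe\in H^{-1}$, this solution has finite Dirichlet integral in $\R^2$.
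\end{theorem}

\begin{theorem}\label{th-sym}
Let $\fe_0\in\W_R$ be a jet force with $\F_1(\fe_0)>0$, and let $\Lambda>0$. There is $\eta>0$ such that \eqref{NSE} with force $t\fe$ has a symmetric solution whenever $\fe\in\W_R$ is symmetric, $\|\fe-\fe_0\|\le\eta$, $0\le t\le1$ and $0\le\lambda\le\Lambda$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th-jet} and \ref{th-sym}]
For Theorem~\ref{th-jet}, take $\fe_0=\fe$, $t=1$ and $\Lambda=\lambda+1$. In both cases define $\eta$ by \eqref{eta}. If $\lambda>0$, Lemma~\ref{lem-cont} gives a solution $\we=\lambda\ee+t\he+\ve$ with $\ve\in X_s$.

If $\lambda=0$, take such solutions for a sequence $\lambda_k\downarrow0$. The bounds of Lemma~\ref{lem-bound} do not depend on $k$. So a subsequence converges in $L^6_{\rm loc}(\R^2)$ and in $C^\infty_{\rm loc}(\Omega_{2R})$ to a symmetric solution $\we=t\he+\ve$ of \eqref{NSE}$_{1,2}$, with $\nabla\ve\in L^2$. By Lemma~\ref{lem-sign} and Theorem~\ref{th-comp}, it tends to zero at infinity.

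If $\fe\in H^{-1}$, then $\he\in H^1$, and so $\nabla\we\in L^2(\R^2)$.
\end{proof}

\subsection{Scenario V: forces without symmetry}

\begin{theorem}\label{th-open}
Let $\fe_0\in\W_R$ be a jet force and let $\lambda>0$. There is a set $E\subset(0,\infty)$, with finitely many points in each bounded interval, such that for every $t\in(0,\infty)\setminus E$ problem \eqref{NSE} is solvable for all $\fe$ in a neighbourhood of $t\fe_0$ in $\W_R$.
\end{theorem}

\begin{proof}
Let $E$ be the set of $t>0$ for which $\mathcal N_\lambda(\cdot,t\fe_0)$ has no nondegenerate zero. Lemma~\ref{lem-cont}, applied to the jet force $T\fe_0$, shows that $E\cap(0,T]$ is finite for every $T>0$. For $t\notin E$, apply the implicit function theorem to $\mathcal N_\lambda:X\times\W_R\to X$.
\end{proof}

Let $E_0$ be the exceptional set for $\fe_0=\delta_0\ee$, $R=1$ and $\lambda=1$. A weak force with nonzero total force looks like a point force after rescaling, which gives the following.

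\begin{corollary}\label{cor}
Let $\fe\in H^{-1}(\R^2)$ have compact support and total force $F\ee$ with $F>0$.
\begin{enumerate}
\item[\rm(a)] If $\fe$ is symmetric, there is $\e_1>0$ such that \eqref{NSE} with force $\e\fe$ has a $D$-solution for all $0<\e\le\e_1$ and all $\lambda\ge0$.
\item[\rm(b)] Without symmetry, for every $\kappa\in(0,\infty)\setminus E_0$ there is $\e_2>0$ such that \eqref{NSE} with force $\e\fe$ and $\lambda=\e F/\kappa$ has a $D$-solution for all $0<\e\le\e_2$.
\end{enumerate}
\end{corollary}

In (b) the ratio $\kappa$ of the total force to the limiting speed can be arbitrarily large, whereas Scenario I requires it to be small.

\begin{proof}
Let $\operatorname{supp}\fe\subset B_R$. For $\tau\ge R$, put $\fe^\tau(z)=\tau^2\fe(\tau z)$, so that $\fe^\tau\in\W_1$. By Morrey's inequality, for every test field $\boldsymbol\varphi$,
\[
|\langle\fe^\tau-F\delta_0\ee,\boldsymbol\varphi\rangle|
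\le C\|\boldsymbol\varphi(\cdot/\tau)-\boldsymbol\varphi(0)\|_{W^{1,3}(B_{2R})}
\le C\tau^{-1/3}\|\nabla\boldsymbol\varphi\|_3 .
\]
Hence $\fe^\tau\to F\delta_0\ee$ in $\W_1$ as $\tau\to\infty$. The scaling $\we\mapsto\tau\we(\tau\,\cdot)$ turns the data $(\e\fe,\lambda)$ into $(\e\tau\fe^\tau,\tau\lambda)$.

For (a), take $\eta$ from Theorem~\ref{th-sym} with $\fe_0=F\delta_0\ee$ and $\Lambda=1$. Fix $\tau$ with $\|\fe^\tau-\fe_0\|\le\eta$. This gives a solution whenever $\e\le1/\tau$ and $0\le\lambda\le1/\tau$. If $\e$ is small enough, Scenario I of \cite{GKR} covers all $\lambda\ge1/\tau$.

For (b), take $\tau=1/\lambda=\kappa/(\e F)$. The rescaled limiting velocity is $\ee$. The rescaled force is $(\kappa/F)\fe^\tau$, which tends to $\kappa\delta_0\ee$ as $\e\to0$. So Theorem~\ref{th-open} applies.

In both cases the rescaled force belongs to $H^{-1}$, and therefore the solutions have finite Dirichlet integral in $\R^2$.
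\end{proof}

\end{document}
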